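\documentclass[10pt, oneside]{amsart}

\title{Global transfer systems of non-abelian compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, textheight=25cm, textwidth=16cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fami}{\mathcal{F}}
\newcommand{\eami}{\mathcal{E}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Fin}{\mathit{Fin}}
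\newcommand{\AbLie}{\mathit{AbLie}}
\newcommand{\Tow}{\mathit{Tow}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We classify the global transfer systems for every family of compact Lie groups in terms of endopure pairs, which was previously known only for finite groups. For a large family, containing the abelian compact Lie groups and the finite metabelian groups with abelian Sylow subgroups, we give the classification in closed form. This is sharp: in derived length three the global transfer systems contain a free lattice of countable rank. Such a lattice can also be found among global transfer systems that agree on all finite groups.
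\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study global transfer systems beyond the abelian case, and beyond the case of finite groups. A global transfer system for a family $\fami$ of compact Lie groups is a collection of finite index inclusions $K \le H$, with $H \in \fami$, that is closed under composition and under taking preimages along continuous homomorphisms. These collections form a lattice $I_\fami$. Our arguments use group theory and a little lattice theory, and no homotopy theory is needed to follow them.

\subsection*{Global homotopy theory}

In equivariant homotopy theory a homotopy commutative multiplication may or may not come with a transfer, or norm, along a given inclusion of subgroups. For a single group the possibilities are described by the $N_\infty$-operads of Blumberg and Hill \cite{BH}. Global homotopy theory \cite{Sch} treats all compact Lie groups at once. Barrero \cite{BarOp} showed that the homotopy category of global $N_\infty$-operads is equivalent to $I_\Lie$, where $\Lie$ is the family of all compact Lie groups. To describe $I_\Lie$ is therefore to describe the possible kinds of global commutativity.

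\subsection*{Earlier classifications}

For the family $\AbLie$ of abelian compact Lie groups, Barrero \cite{BarAb} proved that
\[ I_\AbLie \cong \Big( \prod_{p \text{ prime}} \NN \cup \{\infty\} \Big)^\opp . \]
The system attached to a sequence $(N_p)$ contains $K \le H$ when $K$ contains each element whose order divides some $p^{N_p}$. He also showed that the restriction map $I_\Lie \to I_\AbLie$ is not injective, and left the description of $I_\Lie$ open.

The closest work to ours is that of Balchin and Barrero \cite{BB}, who treat families of \emph{finite} groups. They introduce endopure subgroups and prove that these index both the join-irreducible and the meet-irreducible elements of $I_\fami$. This recovers $I_\fami$ as a lattice of formal concepts, as Balchin and Spitz \cite{BS} had done for a single group. They then determine the endopure subgroups in several families, among them the abelian and the extraspecial groups. Endopure subgroups play the role that bricks play for torsion classes \cite{DIRRT, RST}. Luo and Rognerud \cite{LR} developed that analogy for transfer systems on a finite lattice.

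\subsection*{Content of this paper}

We first treat all compact Lie groups. A morphism from $K \le H$ to $K' \le H'$ is a homomorphism $H \to H'$ taking $K$ into $K'$, and it is \emph{essential} if it does not take $H$ into $K'$. We call a proper inclusion \emph{endopure} if its essential endomorphisms are surjective. For finite groups this is the notion of \cite{BB}, which is phrased there using injectivity. In positive dimension the two conditions differ, and isomorphism has to be replaced by isogeny.

\begin{thmintro}[Theorem~\ref{thmLie}]
Let $\fami$ be any family of compact Lie groups, for instance $\Lie$. Then $I_\fami$ is isomorphic to the poset of those sets of endopure pairs in $\fami$ that satisfy the closure rule of Definition~\ref{deficlosed}. The completely join-irreducible elements of $I_\fami$ are in bijection with the isogeny classes of endopure pairs, and so are the completely meet-irreducible elements.
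\end{thmintro}

Like the theorem of \cite{BB} that it extends, this result does not list the endopure pairs. Our second theorem gives a fully explicit answer for a large family. Recall that an \emph{A-group} is a finite group with abelian Sylow subgroups. In Section~\ref{secTow} we define a family $\Tow$ that contains all metabelian A-groups, all A-groups with a Sylow tower, and the products of these groups with tori. In particular it contains $\AbLie$, all groups with cyclic Sylow subgroups, and groups of every derived length.

\begin{thmintro}[Theorem~\ref{thmTow}]
Consider the triples $(p, Q, V)$, where $p$ is a prime, $Q \in \Tow$ is a finite group of order prime to $p$, and $V$ is a simple $\FF_p Q$-module. The lattice $I_\Tow^\opp$ is isomorphic to the lattice of functions from these triples to $\NN \cup \{\infty\}$ that satisfy the two inequalities of Definition~\ref{defiadm}. For every family $\fami \subset \Tow$ the lattice $I_\fami$ is distributive.
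\end{thmintro}

We also describe the pairs in each of these transfer systems. The main theorem of \cite{BarAb} is the case in which $Q$ acts trivially. Our last result shows that the word ``metabelian'' above cannot be weakened to ``of derived length three'', and that finite groups are very far from determining $I_\Lie$. We write $\Fin$ for the family of all finite groups.

\begin{thmintro}[Theorems~\ref{thmfree} and~\ref{thmfibre}]
The free lattice on countably many generators embeds
\begin{enumerate}[i)]
\item into $I_\fami$, for every family $\fami$ containing the A-groups of derived length at most three;
\item into a single fibre of the restriction map $I_\Lie \to I_\Fin$.
\end{enumerate}
\end{thmintro}

Thus no non-trivial lattice identity holds in $I_\Fin$ or in $I_\Lie$, and every countable lattice is a quotient of a sublattice of each of them.

Section~\ref{secpairs} sets up the language, and Section~\ref{secLie} proves the first theorem. In Section~\ref{secTow} we find the endopure pairs in $\Tow$ and the morphisms between them. The two parts of the last theorem are proved in Sections~\ref{secfree} and~\ref{secfibre}.

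\subsection*{Conventions}

Subgroups are closed, homomorphisms are continuous, and $0 \in \NN$. The \emph{size} of a compact Lie group $H$ is $(\dim H, \lvert \pi_0 H \rvert)$, ordered lexicographically. Sizes are well-ordered, and a proper subgroup has strictly smaller size.

\section{Pairs in a family \texorpdfstring{$\fami$}{F}}
\label{secpairs}

A \emph{family} is a non-empty class of compact Lie groups closed under isomorphisms and subgroups. Fix a family $\fami$. A \emph{pair} in $\fami$ is an inclusion $\pa = (K \le H)$ of finite index with $H \in \fami$, and it is \emph{proper} if $K \neq H$. There are only countably many pairs up to isomorphism. A \emph{pullback} of $\pa$ is a pair $(\theta^{-1}(K) \le G)$, where $G \in \fami$ and $\theta \colon G \to H$ is a homomorphism. Its index is at most that of $\pa$. The \emph{composite} of $(K \le M)$ and $(M \le H)$ is $(K \le H)$.

\begin{defi}[\cite{BarAb}]
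An \emph{$\fami$-transfer system} is a class of pairs in $\fami$ that contains all pairs $(H \le H)$ and is closed under pullbacks and composites. Under inclusion these form a complete lattice $I_\fami$, whose meets are intersections.
\end{defi}

Write $\gen{S}$ for the transfer system generated by a class $S$ of pairs. It consists of the finite composites of pullbacks of members of $S$, because a pullback of a composite is a composite of pullbacks. In particular the join of a set of transfer systems consists of the composites of their members. It follows that for $\eami \subset \fami$ the restriction map $U^\fami_\eami \colon I_\fami \to I_\eami$ preserves meets and joins.

\begin{defi}
A \emph{morphism} $(K \le H) \to (K' \le H')$ is a homomorphism $\theta \colon H \to H'$ with $\theta(K) \le K'$. It is \emph{essential} if $\theta(H) \not\le K'$. For a class $S$ of pairs, $S^\perp$ is the class of pairs in $\fami$ that receive no essential morphism from a member of $S$. We abbreviate $\{\pa\}^\perp$ to $\pa^\perp$. A pair $\pa$ is \emph{$T$-dense}, for $T \in I_\fami$, if $T \subset \pa^\perp$.
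\end{defi}

This is the usual lifting relation, which was used for transfer systems in \cite{FOOQW}. The word ``dense'' comes from the theory of closure operators \cite{DG}.

\begin{lemm}
\label{lemmbasic}
Let $S$ be a class of pairs and let $T \in I_\fami$.
\begin{enumerate}[i)]
\item The class $S^\perp$ is a transfer system.
\item A pair is $\gen{S}$-dense if and only if it has no essential morphism to a member of $S$.
\item A composite of $T$-dense pairs is $T$-dense, and a proper $T$-dense pair is not in $T$.
\item If $K$ is a maximal subgroup of $H$, then $(K \le H)$ has an essential morphism to a pair $\pa$ if and only if it is a pullback of $\pa$.
\end{enumerate}
\end{lemm}
\begin{proof}
For i), an essential morphism to a pullback of $\pa$ gives an essential morphism to $\pa$, so $S^\perp$ is closed under pullbacks. Suppose $(K \le M)$ and $(M \le H)$ lie in $S^\perp$. A morphism from a member of $S$ to $(K \le H)$ has image in $M$ by the second condition, and then in $K$ by the first. Part ii) follows because $\pa^\perp$ is a transfer system.

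For iii), let $(K \le M)$ and $(M \le H)$ be $T$-dense. A morphism from $(K \le H)$ to $(K' \le H') \in T$ takes $M$ into $K'$, and hence takes $H$ into $K'$. The second claim holds because the identity of a proper pair is essential. For iv), note that $\theta$ is an essential morphism to $(K' \le H')$ exactly when $K \le \theta^{-1}(K') \neq H$.
\end{proof}

\section{Global transfer systems for \texorpdfstring{$\Lie$}{Lie}}
\label{secLie}

In this section $\fami$ is an arbitrary family of compact Lie groups.

\begin{defi}
A proper pair is \emph{endopure} if all of its essential endomorphisms are surjective. We write $\EP(\fami)$ for the set of isomorphism classes of endopure pairs in $\fami$. Two endopure pairs are \emph{isogenous} if each is a pullback of the other.
\end{defi}

If two endopure pairs are isogenous, then both composites of the two homomorphisms involved are essential endomorphisms. Hence both homomorphisms are surjective, and therefore they have finite kernel. For finite groups isogeny is thus the same as isomorphism.

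\begin{ex}
Let $\Pin(2) = U(1) \cup jU(1)$ inside the unit quaternions. An essential endomorphism of $(U(1) \le \Pin(2))$ sends $j$ into $jU(1)$, so it fixes $j^2 = -1$. It is then non-trivial on $U(1)$, and hence surjective. So this pair is endopure. It has the non-injective essential endomorphism given by $z \mapsto z^3$ on $U(1)$ and $j \mapsto j$. The definition of \cite{BB}, read literally for Lie groups, would therefore miss it.
\end{ex}

The next lemma is the basis of the classification. The idea of splitting a pair along one of its endomorphisms is that of \cite{BB}.

\begin{lemm}
\label{lemmkey}
Let $T \in I_\fami$, and let $\pa = (K \le H)$ be a pair that is not in $T$. Then $\pa$ has a pullback $(L \le G)$ that is endopure and $T$-dense, where $G$ is a subgroup of $H$.
\end{lemm}
\begin{proof}
Consider the pullbacks $(L \le G)$ of $\pa$, along arbitrary homomorphisms, such that $G$ is a subgroup of $H$ and $(L \le G) \notin T$. The pair $\pa$ is one of them. Choose one, $\pb = (L \le G)$, of least index, and among those with $G$ of least size. It is proper. If $L \le M < G$, then $(L \le M)$ is a pullback of $\pb$ of smaller index, so it lies in $T$. Since $\pb \notin T$, we conclude that
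\begin{equation}
\label{eqtop}
(M \le G) \notin T \quad \text{whenever } L \le M < G.
\end{equation}
An essential morphism from $\pb$ to a member of $T$ would contradict \eqref{eqtop} by pullback. So $\pb$ is $T$-dense.

Let $\theta$ be an essential endomorphism of $\pb$, and put $M = \theta^{-1}(L)$. By \eqref{eqtop} the pullback $(M \le G)$ of $\pb$ is not in $T$, so $M = L$ by minimality of the index. Then $\pb$ is a pullback of $(L \cap \theta(G) \le \theta(G))$, and so the latter pair is not in $T$. It is also a pullback of $\pb$, so minimality gives $\theta(G) = G$.
\end{proof}

\begin{lemm}
\label{lemmbrick}
Let $\pb$ be endopure and let $\pa \in \gen{\pb} \vee \pb^\perp$. If there is an essential morphism $\pb \to \pa$, then $\pb$ is a pullback of $\pa$.
\end{lemm}
\begin{proof}
Write $\pb = (L \le G)$ and $\pa = (K \le H)$, and let $\theta$ be the morphism. Choose a chain $K = K_0 \le \dots \le K_n = H$ in which every step either lies in $\pb^\perp$ or is a pullback of $\pb$. Let $i \ge 1$ be least with $\theta(G) \le K_i$. Then $\theta$ is an essential morphism from $\pb$ to $(K_{i-1} \le K_i)$, so this step is not in $\pb^\perp$. Thus $K_{i-1} = \psi^{-1}(L)$ for some $\psi \colon K_i \to G$.

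Now $\psi\theta$ is an essential endomorphism of $\pb$, so it is surjective. Hence $(\psi\theta)^{-1}(L)$ has the same index as its subgroup $L$. Therefore $L \le \theta^{-1}(K) \le \theta^{-1}(K_{i-1}) = L$.
\end{proof}

\begin{defi}
\label{deficlosed}
A \emph{minor} of a pair $(K \le H)$ is an endopure pullback $(L \le G)$ of it in which $G$ is a proper subgroup of $H$. A subset $X \subset \EP(\fami)$ is \emph{closed} if it satisfies the following rule: if $\pb \in \EP(\fami)$ has an essential morphism to a member of $X$, and all minors of $\pb$ lie in $X$, then $\pb \in X$.
\end{defi}

\begin{thm}
\label{thmLie}
Let $\fami$ be a family of compact Lie groups.
\begin{enumerate}[i)]
\item The map $T \mapsto T \cap \EP(\fami)$ is an isomorphism from $I_\fami$ to the poset of closed subsets of $\EP(\fami)$. The transfer system corresponding to $X$ is $\gen{X}$, and it consists of the pairs all of whose endopure pullbacks lie in $X$.
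\item The maps $\pb \mapsto \gen{\pb}$ and $\pb \mapsto \pb^\perp$ are bijections from the isogeny classes of endopure pairs to the completely join-irreducible and the completely meet-irreducible elements of $I_\fami$, respectively. Every transfer system is a join of elements of the first kind and a meet of elements of the second kind. We have $\gen{\pb} \subset \pc^\perp$ if and only if there is no essential morphism $\pc \to \pb$.
\end{enumerate}
\end{thm}
\begin{proof}
i) Let $T \in I_\fami$ and $X = T \cap \EP(\fami)$. By Lemma~\ref{lemmkey}, a pair lies in $T$ if and only if all its endopure pullbacks lie in $X$. Since $\gen{X}$ has the same endopure members as $T$, it follows that $T = \gen{X}$.

To see that $X$ is closed, let $\pb = (K \le H)$ satisfy the hypotheses of the rule. Pulling back along the essential morphism gives a subgroup $M$ with $K \le M < H$ and $(M \le H) \in T$. If $(K \le M)$ were not in $T$, Lemma~\ref{lemmkey} would produce a minor of $\pb$ outside $T$. So $(K \le M) \in T$, and hence $\pb \in T$.

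Conversely let $X$ be closed. We show that each endopure $\pb = (K \le H) \in \gen{X}$ lies in $X$, by induction on the size of $H$. The minors of $\pb$ lie in $\gen{X}$, and so in $X$ by induction. By Lemma~\ref{lemmbasic}~ii) and iii), $\pb$ has an essential morphism to a member of $X$. Thus $\pb \in X$. The two maps are therefore mutually inverse, and both preserve inclusions.

ii) By part i), each $T$ is the join of the $\gen{\pb}$ with $\pb \in T$ endopure. By Lemma~\ref{lemmkey} it is also the meet of the $\pb^\perp$ with $\pb$ endopure and $T$-dense. So every completely irreducible element has the stated form. The last sentence of ii) follows from Lemma~\ref{lemmbasic}~i).

Let $\pb = (K \le H)$ be endopure. If $T \subsetneq \gen{\pb}$, then $T \subset \pb^\perp$, since otherwise Lemma~\ref{lemmbrick} would give $\pb \in T$. As $\pb \notin \pb^\perp$, this shows that $\gen{\pb}$ is completely join-irreducible.

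Now suppose that $T \supsetneq \pb^\perp$. Then $\pb$ has an essential morphism to a member of $T$, so $(M \le H) \in T$ for some $K \le M < H$. An essential morphism $\pb \to (K \le M)$ would be a non-surjective essential endomorphism of $\pb$. Hence $(K \le M) \in \pb^\perp \subset T$, and so $\pb \in T$. As every transfer system strictly above $\pb^\perp$ contains $\pb$, the element $\pb^\perp$ is completely meet-irreducible.

Isogenous pairs $\pb, \pc$ generate the same transfer system. They also satisfy $\pb^\perp = \pc^\perp$, because there are surjective morphisms between them in both directions. Conversely suppose that $\gen{\pb} = \gen{\pc}$ or that $\pb^\perp = \pc^\perp$. In both cases $\pc \notin \pb^\perp$. In both cases also $\pc \in \gen{\pb} \vee \pb^\perp$, where in the second case we apply the previous paragraph to $\pc$. By Lemma~\ref{lemmbrick}, $\pb$ is a pullback of $\pc$, and by symmetry the two are isogenous.
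\end{proof}

For families of finite groups, part ii) is the main theorem of \cite{BB}.

\section{Global transfer systems for \texorpdfstring{$\Tow$}{Tow}}
\label{secTow}

\begin{defi}
The class of \emph{A-towers} is the smallest class of finite groups that contains the metabelian A-groups and that contains $P \rtimes Q$ whenever $P$ is a finite abelian $p$-group and $Q$ is an A-tower of order prime to $p$. Let $\Tow$ be the class of groups isomorphic to $\TT \times A$, with $\TT$ a torus and $A$ an A-tower.
\end{defi}

We will use the Schur--Zassenhaus theorem in the following form: every subgroup of $P \rtimes Q$ is conjugate to some $P_1 \rtimes Q_1$ with $P_1 \le P$ and $Q_1 \le Q$. By induction, A-towers are closed under subgroups. They are also closed under products with finite abelian groups, since such a factor can be split between $P$ and $Q$.

If $H \le \TT \times A$ has identity component $H_0$, write $\TT = H_0 \times \TT'$. Then $H = H_0 \times (H \cap (\TT' \times A))$, and the second factor is a finite subgroup of $\TT' \times A$, hence an A-tower. So $\Tow$ is a family.

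We recall some standard representation theory. Let $Q$ be a finite group of order prime to $p$. Then $\ZZ_p Q$ is a product of matrix rings over the rings of integers of unramified extensions of $\mathbb{Q}_p$, with one factor for each simple $\FF_p Q$-module $V$. Let $\widetilde{V}$ be the indecomposable projective $\ZZ_p Q$-module with $\widetilde{V}/p\widetilde{V} \cong V$, and put $V_n = \widetilde{V}/p^n \widetilde{V}$. By Morita equivalence:
\begin{itemize}
\item every finite $\ZZ_p Q$-module is a direct sum of modules of the form $V_n$;
\item the submodules of $V_n$ are the $p^k V_n \cong V_{n-k}$ for $0 \le k \le n$;
\item $V_n$ is projective over $(\ZZ/p^n) Q$.
\end{itemize}

\begin{constr}
For a triple $\rho = (p, Q, V)$ as above and $n \in \NN$, we define the \emph{affine pair}
\[ \pc(\rho, n) = (pV_{n+1} \rtimes Q \le V_{n+1} \rtimes Q). \]
The smaller group is maximal in the larger one, and the coset space is $V$ with its affine action. For $Q = 1$ this pair is $(C_{p^n} \le C_{p^{n+1}})$.
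\end{constr}

\begin{lemm}
\label{lemmlift}
Let $P$ be a finite $\ZZ_p Q$-module and let $\varphi \colon P \to V$ be a surjection onto a simple module. Then there are a submodule $Z \cong V_{n+1}$ of $P$, for some $n \in \NN$, and a surjection $f \colon P \to Z$ such that $\varphi f = \varphi$. Moreover $Z \cap \ker \varphi = pZ$.
\end{lemm}
\begin{proof}
Decompose $P$ into indecomposable summands. Each summand on which $\varphi$ is non-zero has the form $V_m$. Let $Z$ be one with $m$ least. On each of these summands, projectivity lets us lift $\varphi$ along $\varphi|_Z \colon Z \to V$. Define $f$ by these lifts, and by zero on the remaining summands. The other claims hold because $pZ$ is the only maximal submodule of $Z$.
\end{proof}

\begin{prop}
\label{propsylow}
Let $(K \le H)$ be endopure, where $H$ is finite and has a non-trivial abelian normal Sylow subgroup $P$. Then $(K \le H)$ is isomorphic to an affine pair.
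\end{prop}
\begin{proof}
Let $P$ be a $p$-group. Choose a complement $Q$ of $P$ such that $K = B \rtimes Q_1$, with $B = K \cap P$ and $Q_1 \le Q$. If $Q_1 \neq Q$, the retraction of $H$ onto $Q$ is an essential endomorphism that is not surjective. So $Q_1 = Q$, and $B$ is a proper submodule of $P$.

Choose a surjection $\varphi \colon P \to V$ onto a simple module with $\varphi(B) = 0$, and take $Z$ and $f$ from Lemma~\ref{lemmlift}. Then $f(B) \subset pZ$ and $Z \not\subset B$. Let $k \ge 1$ be least with $p^k Z \subset B$. The module map $p^{k-1} f$ sends $B$ into $B$, but its image $p^{k-1} Z$ is not contained in $B$. Together with the identity of $Q$ it defines an essential endomorphism of $(K \le H)$, which must be surjective. Hence $k = 1$, $P = Z$ and $B = pZ$.
\end{proof}

\begin{prop}
\label{propmeta}
Let $(K \le H)$ be endopure, where $H$ is a metabelian A-group. Then $(K \le H)$ is isomorphic to an affine pair.
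\end{prop}
\begin{proof}
Let $D = [H, H]$. We use the classical fact that the commutator subgroup of an A-group meets the centre trivially, see \cite{Tau} or \cite[Theorem~5.3]{Isa}.

First we show that any subgroup $S$ with $SD = H$ contains a complement of $D$. Let $N \le S$ be minimal with $ND = H$. Then $N \cap D$ lies in the Frattini subgroup of $N$. So $N$ is nilpotent, and being an A-group it is abelian. Now $N \cap D$ is centralized by both $N$ and $D$, so it is central in $H$ and hence trivial.

Suppose that $KD \neq H$. Choose a surjection $\varphi \colon H \to C_p$ that kills $K$, and a complement $N$ of $D$ in $H$. Let $\pi \colon H \to P$ be the projection onto the Sylow $p$-subgroup $P$ of $N$, so that $\varphi \pi = \varphi$. Lemma~\ref{lemmlift}, for $\varphi|_P$ and $Q = 1$, gives a cyclic group $Z \le P$ and a surjection $f \colon P \to Z$. We have $f\pi(K) \le Z^p$ and $Z \not\le K$. Let $k \ge 1$ be least with $Z^{p^k} \le K$. Then $h \mapsto (f\pi(h))^{p^{k-1}}$ is an essential endomorphism. It is surjective, so $H$ is a cyclic $p$-group and Proposition~\ref{propsylow} applies.

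Suppose instead that $KD = H$. Choose a complement $N$ of $D$ inside $K$, so that $K = (K \cap D) \rtimes N$. For some prime $p$, the Sylow $p$-subgroup $P$ of $D$ is not contained in $K$. Write $D = P \times D_1$ and $N = N_p \times Q$, where $N_p$ is the Sylow $p$-subgroup of $N$. Since $H$ is an A-group, $N_p$ centralizes $P$, and so $H/D_1 \cong (P \rtimes Q) \times N_p$.

This gives a retraction of $H$ onto $P \rtimes Q$. It sends $xy$, for $x \in D$ and $y \in N$, to a power of $x$ times a power of $y$, so it maps $K$ into $K$. It is essential because $P \not\le K$. Hence $H = P \rtimes Q$, and Proposition~\ref{propsylow} applies again.
\end{proof}

Next we determine the pullback relation between affine pairs.

\begin{prop}
\label{proporder}
Let $\rho = (p, Q, V)$ and $\rho' = (r, R, W)$. The pair $\pc(\rho', m)$ is a pullback of $\pc(\rho, n)$ if and only if one of the following holds.
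\begin{enumerate}[a)]
\item $r = p$, $m \ge n$, and $W$ is a summand of $\alpha^\ast V$ for some homomorphism $\alpha \colon R \to Q$.
\item $r \neq p$, and there are a homomorphism $\alpha \colon W_{m+1} \rtimes R \to Q$ and a vector $v \in V$ that is fixed by $\alpha(rW_{m+1} \rtimes R)$ but not by $\alpha(W_{m+1})$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\pc(\rho', m) = (K' \le H')$ and $\pc(\rho, n) = (K \le H)$. By Lemma~\ref{lemmbasic}~iv) we need to decide when there is an essential morphism $\theta$ from the first pair to the second.

Let $r = p$. A morphism $\theta$ sends $W_{m+1}$ into the normal Sylow subgroup $V_{n+1}$. After conjugating by an element of $K$, it also sends $R$ into $Q$. So it consists of a homomorphism $\alpha \colon R \to Q$ and a module map $f \colon W_{m+1} \to \alpha^\ast V_{n+1}$. Conversely all such data define a morphism, which is essential exactly when $f$ is non-zero modulo $p$. Now $\alpha^\ast V_{n+1}$ is a direct sum of modules $E_{n+1}$, one for each simple summand $E$ in a decomposition of $\alpha^\ast V$. A map $W_{m+1} \to E_{n+1}$ that is non-zero modulo $p$ is surjective, and such a map exists if and only if $W \cong E$ and $m \ge n$. This gives a).

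Let $r \neq p$. Given $\alpha$ and $v$ as in b), lift $v$ to $\tilde{v} \in V_{n+1}$ and put $\theta(h) = \tilde{v}^{-1} \alpha(h) \tilde{v}$. Then $\theta(h) \in K$ if and only if $\alpha(h)$ fixes $v$, so $\theta$ is an essential morphism.

Conversely let $\theta$ be essential, and let $\alpha$ be its composite with $H \to Q$. Through $\theta$ the group $H'$ acts on $H/K = V$ by affine maps with linear part $\alpha$, and the stabilizer of $0$ is $K'$. The cardinality of the orbit of $0$ is a power of $r$, so it is invertible in $\FF_p$. The orbit therefore has a barycentre $w$, which is fixed by $H'$. Put $v = -w$. For $h \in H'$ we have $h \cdot 0 - w = \alpha(h) v$, so $\alpha(h)$ fixes $v$ exactly when $h \in K'$. This gives b).
\end{proof}

Let $\Irr(\fami)$ be the set of isomorphism classes of triples $(p, Q, V)$ with $V \rtimes Q \in \fami$.

\begin{defi}
\label{defiadm}
A function $\nu \colon \Irr(\fami) \to \NN \cup \{\infty\}$ is \emph{admissible} if it satisfies the following conditions.
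\begin{enumerate}[a)]
\item $\nu(p, R, W) \le \nu(p, Q, V)$ whenever $W$ is a summand of $\alpha^\ast V$ for some $\alpha \colon R \to Q$.
\item $\nu(r, R, W) \le m$ whenever $\nu(p, Q, V)$ is finite and the data $(p, Q, V)$, $(r, R, W)$, $m$ satisfy condition b) of Proposition~\ref{proporder}.
\end{enumerate}
\end{defi}

We call $\fami$ \emph{liftable} if $V \rtimes Q \in \fami$ implies that $V_n \rtimes Q \in \fami$ for all $n$. The families $\Tow$ and $\AbLie$ are liftable, and so are the family of metabelian A-groups and the family of groups with cyclic Sylow subgroups.

\begin{thm}
\label{thmTow}
Let $\fami \subset \Tow$ be a family.
\begin{enumerate}[i)]
\item $I_\fami$ is isomorphic to the lattice of those sets of affine pairs in $\fami$ that are closed under the relation of Proposition~\ref{proporder}. In particular $I_\fami$ is distributive.
\item If $\fami$ is liftable, then $I_\fami^\opp$ is isomorphic to the lattice of admissible functions on $\Irr(\fami)$, ordered pointwise. A pair $(K \le H)$ belongs to the transfer system $T^\nu$ corresponding to $\nu$ if and only if the following holds: for every $(p, Q, V) \in \Irr(\fami)$ and every natural number $n \le \nu(p, Q, V)$, each homomorphism $V_n \rtimes Q \to H$ that takes $Q$ into $K$ has image in $K$.
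\end{enumerate}
\end{thm}
\begin{proof}
i) Let $(K \le \TT \times A)$ be endopure. As $K$ contains $\TT$, the retraction onto $A$ is an essential endomorphism, so $\TT$ is trivial. By the definition of an A-tower, Proposition~\ref{propsylow} or Proposition~\ref{propmeta} applies. So every endopure pair in $\fami$ is affine.

By Theorem~\ref{thmLie}~i), one transfer system is then contained in another as soon as its affine members are. The affine members of a transfer system form a set closed under pullback. Conversely let $X$ be such a set, and let $Y$ be the set of all other affine pairs in $\fami$. By Lemma~\ref{lemmbasic}~iv) the transfer system $Y^\perp$ contains $X$, and it contains no member of $Y$. This proves the isomorphism. The sets $X$ are closed under unions and intersections, so they form a distributive lattice.

ii) The pair $\pc(\rho, n+1)$ is a pullback of $\pc(\rho, n)$. So a set $X$ as in i) has the form $\{\pc(\rho, n) \mid n \ge \nu(\rho)\}$, where $\nu(\rho)$ is the least $n$ with $\pc(\rho, n) \in X$, or $\infty$ if there is none. By Proposition~\ref{proporder}, the functions that arise in this way are exactly the admissible ones. Larger functions give smaller sets.

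By the proof of i) we have $T^\nu = \{\pc(\rho, m) \mid m < \nu(\rho)\}^\perp$. A pair satisfying the stated condition clearly lies in this class. Suppose that the condition fails for $\theta \colon V_n \rtimes Q \to H$, and let $k \ge 1$ be least with $\theta(p^k V_n) \le K$. Since $p^{k-1} V_n \cong V_{n-k+1}$, the restriction of $\theta$ to $p^{k-1} V_n \rtimes Q$ is an essential morphism $\pc(\rho, n-k) \to (K \le H)$. As $n - k < \nu(\rho)$, the pair is not in $T^\nu$.
\end{proof}

\begin{rem}
For $\fami = \AbLie$ every $V$ is the trivial module. Condition a) then says that $\nu$ depends only on $p$, and condition b) is empty. We recover the main theorem of \cite{BarAb}, together with its description of the pairs in each transfer system.
\end{rem}

\begin{ex}
Let $\fami$ be the family of groups of square-free order. An affine pair in $\fami$ has $n = 0$ and $V = \FF_p$, and $Q$ acts through a cyclic quotient $C_d$ that splits off. By Proposition~\ref{proporder}~a) the pair generates the same transfer system as the one with $Q = C_d$ acting faithfully. So $I_\fami$ is the lattice of down-sets in the poset of all $(p, d)$, with $p$ a prime and $d$ a square-free divisor of $p - 1$. The relations are $(p, d') \le (p, d)$ for $d' \mid d$, and $(r, 1) \le (p, d)$ for primes $r \mid d$. The three elements $(2,1)$, $(3,1)$, $(3,2)$ give the five global transfer systems for the subgroups of $\Sigma_3$ found in \cite[Example~7.4]{BarOp}.
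\end{ex}

\section{The case of derived length three}
\label{secfree}

We now show that Theorem~\ref{thmTow} fails as badly as possible for A-groups of derived length three. We first build combinatorial counterexamples to all non-trivial lattice inequalities, and then realize them by groups.

Fix a countably infinite set of variables. A \emph{term} is an expression in these variables and the binary operations $\wedge$ and $\vee$. We write $s \le t$ if this inequality holds in the free lattice.

\begin{defi}
A \emph{frame} consists of a non-empty finite set $\Omega$ and, for each variable $x$, two reflexive and transitive relations $X_x$ and $Y_x$ on the subsets of $\Omega$, both contained in the inclusion relation. We require that
\begin{equation}
\label{eqlift}
(a, b) \in Y_x, \quad (c, d) \in X_x, \quad a \subset c, \quad b \subset d \quad \Longrightarrow \quad b \subset c.
\end{equation}
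We extend $X$ and $Y$ to all terms by the following rules, in which the bar denotes transitive closure:
\[ X_{s \wedge t} = X_s \cap X_t, \qquad X_{s \vee t} = \overline{X_s \cup X_t}, \qquad Y_{s \wedge t} = \overline{Y_s \cup Y_t}, \qquad Y_{s \vee t} = Y_s \cap Y_t. \]
The frame \emph{separates $s$ from $t$} if $(\emptyset, \Omega) \in X_s \cap Y_t$.
\end{defi}

The implication \eqref{eqlift} is preserved under composition of the pairs $(a,b)$, and under composition of the pairs $(c,d)$. So it is enough to check it on generators of $X_x$ and $Y_x$.

The case division in the next proof is that of Whitman's solution of the word problem for lattices \cite{Whi}. The last case was suggested by Day's doubling construction \cite{Day}.

\begin{prop}
\label{propframe}
If $s \not\le t$, then some frame separates $s$ from $t$.
\end{prop}
\begin{proof}
We use induction on the sum of the lengths of $s$ and $t$.

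Any assignment of values $0$ and $1$ to the variables gives a frame on a one-point set: put $(\emptyset, \Omega)$ in $X_x$ if $x$ has value $1$, and in $Y_x$ if $x$ has value $0$. This frame separates $s$ from $t$ when $s$ evaluates to $1$ and $t$ evaluates to $0$. If $s$ is a variable, give it the value $1$ and give all other variables the value $0$. By induction on terms, any term that evaluates to $1$ is $\ge s$, so $t$ evaluates to $0$. The case where $t$ is a variable is dual.

If $s = s_1 \vee s_2$, then $s_i \not\le t$ for some $i$, and a frame separating $s_i$ from $t$ also separates $s$ from $t$. The case $t = t_1 \wedge t_2$ is dual.

It remains to treat $s = s_1 \wedge s_2$ and $t = t_1 \vee t_2$. Here $s_i \not\le t$ and $s \not\le t_j$ for all $i, j \in \{1, 2\}$. By induction there are frames on disjoint sets $A_1, A_2, B_1, B_2$, such that the frame on $A_i$ separates $s_i$ from $t$ and the frame on $B_j$ separates $s$ from $t_j$. We write $X^D$ and $Y^D$ for the relations of the frame on $D$. Put $A = A_1 \cup A_2$, $B = B_1 \cup B_2$ and $\Omega = A \cup B$. Consider the two \emph{left chains} and the two \emph{right chains}
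\begin{align*}
\emptyset \subset B_j \subset B_j \cup A_1 \subset B_j \cup A && (j = 1, 2), \\
A_{3-i} \subset A_{3-i} \cup B_1 \subset A_{3-i} \cup B \subset \Omega && (i = 1, 2).
\end{align*}
Each step has the form $C \subset C \cup D$, where $D$ is one of the four given sets and is disjoint from $C$. A set $W$ is a \emph{left set} if $C \subset W \subset C \cup D$ for some step of a left chain. \emph{Right sets} are defined in the same way.

For a left set $W$, put $\lambda(W) = \Omega$ if $A \subset W$, and $\lambda(W) = W$ otherwise. For a right set $W'$, put $\mu(W') = \emptyset$ if $W' \cap B = \emptyset$, and $\mu(W') = W'$ otherwise. Both maps preserve inclusions. We claim that
\begin{equation}
\label{eqsame}
\lambda(W) \subset \mu(W') \quad \Longleftrightarrow \quad W \subset W'.
\end{equation}
The forward implication holds because $W \subset \lambda(W)$ and $\mu(W') \subset W'$. Suppose that $W \subset W'$. If $A \subset W$, then $W'$ is a right set containing $A$, which forces $W' = \Omega = \mu(W')$. If $W' \cap B = \emptyset$, then $W$ is a left set disjoint from $B$, which forces $W = \emptyset = \lambda(W)$. In the remaining case $\lambda(W) = W$ and $\mu(W') = W'$. This proves \eqref{eqsame}.

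Let $Y_x$ be the reflexive and transitive relation generated by the pairs $(\lambda(C \cup a), \lambda(C \cup b))$, where $C \subset C \cup D$ is a step of a left chain and $(a, b) \in Y^D_x$. Let $X_x$ be generated in the same way by the pairs $(\mu(C' \cup c), \mu(C' \cup d))$, where $C' \subset C' \cup D'$ is a step of a right chain and $(c, d) \in X^{D'}_x$.

We check \eqref{eqlift} on these generators. By \eqref{eqsame} we may assume that $C \cup a \subset C' \cup c$ and $C \cup b \subset C' \cup d$, and we must show that $b \subset C' \cup c$. If $D \neq D'$, then $b$ is disjoint from $d$, so $b \subset C'$. If $D = D'$, then intersecting with $D$ gives $a \subset c$ and $b \subset d$, so $b \subset c$ by \eqref{eqlift} in the frame on $D$. We have thus defined a frame on $\Omega$.

For a step of a right chain, the map $c \mapsto \mu(C' \cup c)$ takes $X^{D'}_w$ into $X_w$ for every term $w$, by induction on $w$. The $i$th right chain adds the sets $B_1$, $B_2$ and $A_i$. For each of these sets $D'$ we have $(\emptyset, D') \in X^{D'}_{s_i}$, because $X^{B_j}_s \subset X^{B_j}_{s_i}$. By transitivity, $(\emptyset, \Omega) = (\mu(A_{3-i}), \mu(\Omega))$ lies in $X_{s_i}$. This holds for both values of $i$, so $(\emptyset, \Omega) \in X_s$.

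Similarly the $j$th left chain adds $B_j$, $A_1$ and $A_2$. For each of these sets $D$ we have $(\emptyset, D) \in Y^D_{t_j}$, because $Y^{A_i}_t \subset Y^{A_i}_{t_j}$. So $(\emptyset, \Omega) = (\lambda(\emptyset), \lambda(B_j \cup A))$ lies in $Y_{t_j}$ for both values of $j$, and hence in $Y_t$.
\end{proof}

Given a transfer system $T_x$ for each variable $x$, we write $T_w$ for the value of the term $w$ in $I_\fami$.

\begin{lemm}
\label{lemmreal}
Let a frame on $\Omega$ separate $s$ from $t$. Let $(H_\emptyset \le H_\Omega)$ be a proper pair in $\fami$, and let $a \mapsto H_a$ be an inclusion-preserving map from the subsets of $\Omega$ to the intermediate subgroups. Suppose that for each variable $x$,
\[ (H_c \le H_d) \in T_x \ \text{ for } (c, d) \in X_x, \qquad (H_a \le H_b) \text{ is $T_x$-dense for } (a, b) \in Y_x. \]
Then $T_s \not\subset T_t$.
\end{lemm}
\begin{proof}
We show by induction that both displayed conditions hold for every term in place of $x$. For the first, use that meets are intersections and that transfer systems are closed under composites. For the second, a pair that is dense for $T$ and for $T'$ is dense for $T \vee T'$ by Lemma~\ref{lemmbasic}~ii). A composite of pairs that are each dense for $T$ or for $T'$ is dense for $T \wedge T'$ by Lemma~\ref{lemmbasic}~iii). Thus the proper pair $(H_\emptyset \le H_\Omega)$ lies in $T_s$ and is $T_t$-dense, so it does not lie in $T_t$.
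\end{proof}

\begin{constr}
\label{constrG}
Let $\Omega$ be a non-empty finite set. Choose distinct primes $\ell_\omega$ for $\omega \in \Omega$, and distinct primes $q_\omega$ that are congruent to $1$ modulo the product of all the $\ell_{\omega'}$. By Dirichlet's theorem these choices can be made outside any given finite set of primes.

Let $C$ be the product of cyclic groups $\gen{z_\omega}$ of order $\ell_\omega$, and let $E_\omega$ be the additive group of $\FF_{q_\omega}$. Let $z_\omega$ act trivially on $E_\omega$. For $\omega' \neq \omega$, let $z_{\omega'}$ act on $E_\omega$ as multiplication by an element of order $\ell_{\omega'}$. Then $E_\omega \rtimes C$ acts on the set $\FF_{q_\omega}$ by affine maps. It therefore acts on the group $U_\omega$ of functions $\FF_{q_\omega} \to \ZZ/\ell_\omega^2$ modulo constant functions. The class $u_\omega \in U_\omega$ of the indicator function of $0$ has order $\ell_\omega^2$ and is fixed by $C$. Put
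\[ N_\omega = U_\omega \rtimes E_\omega, \qquad G = \Big( \prod_{\omega \in \Omega} N_\omega \Big) \rtimes C. \]
The subgroups $U_\omega$ and $N_\omega$ are normal in $G$. The group $G$ has derived length at most three. It is an A-group, with Sylow subgroups $E_\omega$ and $U_\omega \times \gen{z_\omega}$.

The elements $z_\omega u_\omega$ commute and have order $\ell_\omega^2$. Let $G_\emptyset$ be the cyclic group that they generate, and for $a \subset \Omega$ put
\[ G_a = G_\emptyset \cdot \prod_{\omega \in a} N_\omega. \]
Then $z_\omega \in G_a$ for $\omega \in a$, and $G_\Omega = G$. The prime $q_\omega$ divides $\lvert G_a \rvert$ exactly when $\omega \in a$.
\end{constr}

\begin{lemm}
\label{lemmrigid}
In Construction~\ref{constrG} the following hold.
\begin{enumerate}[i)]
\item $N_\omega$ is the subgroup generated by the elements of $G$ of order $q_\omega$.
\item If $\omega \notin e \subset \Omega$, then every $g \in G_e$ with $g^{\ell_\omega} = 1$ lies in $U_\omega$.
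\item Let $a \subset b$ and $c \subset d$ be subsets of $\Omega$. If there is an essential morphism $(G_a \le G_b) \to (G_c \le G_d)$, then $a \subset c$, $b \subset d$ and $b \not\subset c$.
\end{enumerate}
\end{lemm}
\begin{proof}
i) The normal subgroup $N_\omega$ contains a Sylow $q_\omega$-subgroup, so it contains all elements of order $q_\omega$. The subgroup that these generate contains $E_\omega$ and $[U_\omega, E_\omega]$. The latter contains the differences $\delta_x - \delta_y$ of indicator functions. Summing over $y$ gives $q_\omega \delta_x$ modulo constants, and $q_\omega$ is a unit modulo $\ell_\omega$. So $[U_\omega, E_\omega] = U_\omega$.

ii) The group $\gen{z_\omega u_\omega}$ is a Sylow $\ell_\omega$-subgroup of $G_e$. Its subgroup of order $\ell_\omega$ is generated by $u_\omega^{\ell_\omega}$, which lies in the normal subgroup $U_\omega$.

iii) Let $\theta$ be an essential morphism. By i), $G_b$ is generated by $G_a$ and elements of order $q_\omega$ with $\omega \in b$. So there are $\omega \in b$ and $g \in G_b$ of order $q_\omega$ with $\theta(g) \notin G_c$. Then $\theta(g)$ has order $q_\omega$, so $\omega \in d$. Both $g$ and $\theta(g)$ lie in $N_\omega$, while $g \notin G_a$ and $\theta(g) \notin G_c$. Hence $\omega \notin a$ and $\omega \notin c$. In particular $b \not\subset c$.

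By Sylow's theorem $g$ is conjugate in $G_b$ to a generator $v$ of $E_\omega$, so $\theta(v)$ has order $q_\omega$. Let $\omega' \in b \setminus \{\omega\}$. Then $z_{\omega'} \in G_b$, and the commutator $[z_{\omega'}, v]$ is again a generator of $E_\omega$. So $[\theta(z_{\omega'}), \theta(v)]$ has order $q_\omega$. It follows that $\theta(z_{\omega'})$ does not lie in the normal $\ell_{\omega'}$-subgroup $U_{\omega'}$. Since $\theta(z_{\omega'}) \in G_d$, part ii) gives $\omega' \in d$. If moreover $\omega' \in a$, then $\theta(z_{\omega'}) \in G_c$, and part ii) gives $\omega' \in c$. Thus $b \subset d$, and $a \subset c$ because $a \subset b \setminus \{\omega\}$.
\end{proof}

\begin{thm}
\label{thmfree}
Let $\fami$ be a family that contains all A-groups of derived length at most three. Then the free lattice on countably many generators embeds into $I_\fami$.
\end{thm}
\begin{proof}
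For each of the countably many pairs of terms with $s \not\le t$, choose a frame separating $s$ from $t$ by Proposition~\ref{propframe}. Apply Construction~\ref{constrG} to each frame, using disjoint sets of primes for different frames. For a variable $x$, let $T_x$ be generated by the pairs $(G_c \le G_d)$ with $(c, d) \in X_x$, taken over all the chosen frames.

Let $(a, b) \in Y_x$ in one of the frames. By Lemma~\ref{lemmrigid}~iii) and \eqref{eqlift}, the pair $(G_a \le G_b)$ has no essential morphism to a generator of $T_x$ from the same frame. It has none to a generator from another frame, because the groups have coprime orders. So it is $T_x$-dense by Lemma~\ref{lemmbasic}~ii).

Lemma~\ref{lemmreal} now shows that $T_s \not\subset T_t$ whenever $s \not\le t$. The lattice homomorphism $w \mapsto T_w$ is therefore injective.
\end{proof}

\section{Positive-dimensional case}
\label{secfibre}

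The lattice $I_\AbLie$ is detected on finite groups \cite{BarAb}, and by Theorem~\ref{thmTow} so is $I_\Tow$. In this last section we measure how far this is from being true for $I_\Lie$. We use a standard dimension shifting argument, for which see \cite[Chapters~IV and~VI]{Bro}.

\begin{lemm}
\label{lemmtorus}
Every finite group $G$ is the component group of a compact Lie group $\widehat{G}$ whose identity component is a torus containing all elements of $\widehat{G}$ of prime order.
\end{lemm}
\begin{proof}
Choose an exact sequence $0 \to L \to F_2 \to F_1 \to F_0 \to \ZZ \to 0$ of $\ZZ G$-modules, with each $F_i$ finitely generated and free. Let $\TT = (L \otimes \mathbb{R})/L$. For each $S \le G$ the connecting maps give isomorphisms
\[ H^2(S, \TT) \cong H^3(S, L) \cong \widehat{H}^0(S, \ZZ) = \ZZ/\lvert S \rvert, \]
which commute with restriction. Let $\widehat{G}$ be the extension of $G$ by $\TT$ whose class corresponds to $1 \in \ZZ/\lvert G \rvert$. This class has non-zero restriction to every non-trivial subgroup of $G$. An element of prime order outside $\TT$ would split the extension over such a subgroup.
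\end{proof}

\begin{thm}
\label{thmfibre}
The free lattice on countably many generators embeds into a single fibre of the map $U^\Lie_\Fin \colon I_\Lie \to I_\Fin$.
\end{thm}
\begin{proof}
Keep the frames and the groups $G$ from the proof of Theorem~\ref{thmfree}. For each of them choose $\widehat{G}$ as in Lemma~\ref{lemmtorus}, and let $\widehat{G}_a$ be the preimage of $G_a$. Let $S$ be the class of all pairs of finite groups that are pullbacks of some pair $(\widehat{G}_c \le \widehat{G}_d)$, in any of the frames. Let $\widehat{T}_x \in I_\Lie$ be generated by $S$ together with the pairs $(\widehat{G}_c \le \widehat{G}_d)$ for $(c, d) \in X_x$, again over all frames.

A pair of finite groups in $\widehat{T}_x$ is a composite of pullbacks of the generators, and all these pullbacks lie in $S$. So $U^\Lie_\Fin(\widehat{T}_x) = U^\Lie_\Fin(\gen{S})$ for every $x$. Since $U^\Lie_\Fin$ preserves meets and joins, all the $\widehat{T}_w$ lie in one fibre.

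By Lemma~\ref{lemmreal} it remains to show that $\pa = (\widehat{G}_a \le \widehat{G}_b)$ is $\widehat{T}_x$-dense for $(a, b) \in Y_x$. An essential morphism from $\pa$ to a generator $(\widehat{G}_c \le \widehat{G}_d)$ would induce an essential morphism on component groups. We excluded this in the proof of Theorem~\ref{thmfree}.

An essential morphism from $\pa$ to a member of $S$ would factor through $\pi_0 \widehat{G}_b = G_b$. By the definition of $S$, it would then give an essential morphism $\theta \colon (G_a \le G_b) \to (\widehat{G}_c \le \widehat{G}_d)$, where the target may come from any frame. But $G_b$ is generated by $G_a$ and elements of prime order, by Lemma~\ref{lemmrigid}~i). The map $\theta$ sends $G_a$ into $\widehat{G}_c$, and it sends elements of prime order into the identity component, which is contained in $\widehat{G}_c$. So $\theta$ is not essential, and Lemma~\ref{lemmbasic}~ii) completes the proof.
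\end{proof}

By \cite{BarOp}, there are therefore global $N_\infty$-operads that have the same admissible transfers for every finite group and whose homotopy types form a free lattice of countable rank.

\end{document}
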